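\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\sym}{\mathbb{S}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Leib}{\mathrm{Leib}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\ac}{{\text{\textexclamdown}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Lim}{Lim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
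\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Injective operadic bimodules and Hodge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A morphism of operads $f:\CO\to\CP$ gives each $\CP$-algebra a second (co)homology theory, and Griffin showed that this theory decomposes whenever an associated comodule does.
We prove that in characteristic~0 the Lie and associative operads are injective as infinitesimal bimodules over themselves.
It follows that for $\CP=\Com$ or $\As$, with $\CO$ not necessarily Koszul, the $\CP$-algebra (co)homology splits off for all algebras and all coefficients if and only if the comparison map on homology is onto for algebras with zero product.
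For $\CP=\Lie$ this is false.

The tensor powers of the Lie operad are injective too.
For $\CP=\Com$ this yields a full Hodge decomposition for every filtered distributive law and, when $\CO$ is Koszul, a necessary and sufficient condition for such a decomposition to exist.
\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic~0, Barr~\cite{Barr} proved that the Harrison (co)homology of a commutative algebra~$A$ is a direct summand of its Hochschild (co)homology.
It is the first term of the Hodge decomposition of Quillen~\cite{Quillen} and Gerstenhaber and Schack~\cite{GS},
\[
H\!H_n(A,N)\cong H\!H_n^{(1)}(A,N)\oplus\ldots\oplus H\!H_n^{(n)}(A,N),
\]
whose terms are computed by the exterior powers of the cotangent complex.
The usual proofs rely on special features of associative algebras, such as the Eulerian idempotents.
We show that splittings of this kind are forced in far greater generality, by a homological property of the Lie operad.

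Given a morphism of operads $f:\CO\to\CP$, write $f^\ast A$ for a $\CP$-algebra $A$ regarded as an $\CO$-algebra.
There is a comparison map
\begin{equation}\label{eq_comparison}
H^\CO_\ast(f^\ast A,f^\ast N)\longrightarrow H^\CP_\ast(A,N),
\end{equation}
and the classical case is $\As\to\Com$. Our question is the following.
\begin{quote}
For which $f$ does~\eqref{eq_comparison} split, and for which $f$ does its source have a full Hodge decomposition?
\end{quote}
Our answer for $\CP=\Com$ and $\CP=\As$ is Theorem~\ref{thm_main}.

The starting point is the main theorem of Griffin~\cite[Theorem~4.6]{Griffin}.
For Koszul operads it expresses the source of~\eqref{eq_comparison} through the $\CP^\ac$-comodule $\CO^\ac$, or dually through the infinitesimal $\CP^!$-bimodule~$\CO^!$.
A splitting of this bimodule splits the (co)homology, while a filtration gives only a spectral sequence.
The splitting itself has to be found by other means.
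For filtered distributive laws Griffin obtains it under an extra condition, that the law be op-semi-filtered~\cite[Theorem~5.15]{Griffin}.

Later work also takes the module structure as a hypothesis.
Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW} use a bimodule retraction of $\CP^!\to\CO^!$ to show that $f^\ast$ distinguishes quasi-isomorphism types.
The examples they list are $\Lie\to\As$ and its Leibniz analogue from~\cite{Griffin}.
Campos and Tamaroff~\cite{CT} study Hochschild--Kostant--Rosenberg theorems for smooth algebras when $\CO^!$ is free as a right $\CP^!$-module, which is the PBW property of~\cite{DT}.

We prove that $\Lie$ and $\As$ are injective infinitesimal bimodules over themselves, and that the tensor powers of $\Lie$ are injective as well (Theorems~\ref{thm_lie} and~\ref{thm_as}).
For a connected dg operad $\CO$ of finite type this has the following consequences.
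\begin{itemize}
\item If $\CP$ is $\Com$ or $\As$ then~\eqref{eq_comparison} splits naturally as soon as it is onto for algebras with zero product and trivial coefficients.
For Koszul $\CO$ this condition says only that $\CP^!\to\CO^!$ is injective. No freeness is required.
\item If $\CP=\Com$ then every filtration of the bimodule whose quotients are free right modules, each generated in a single arity, splits.
The (co)homology is then computed by Schur functors of the cotangent complex and the bar complex.
In particular Griffin's spectral sequence degenerates for every filtered distributive law over $\Com$.
\item If $\CP=\Com$ and $\CO$ is binary Koszul and ungraded, such a decomposition exists if and only if a Hochschild--Kostant--Rosenberg statement holds for polynomial algebras.
\end{itemize}
Griffin's conditional theorem applies to every Koszul target~$\CP$.
An unconditional one cannot, since the first statement fails for $\CP=\Lie$; see Example~\ref{ex_leib}.

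Several ideas in the proofs have precedents.
Pirashvili~\cite{PirHodge} deduced Hodge decompositions from injectivity in the category of $\Gamma$-modules.
The iterated limits of Section~\ref{section_right} are a form of the injectivity of the trivial representation of the increasing monoid, proved by G\"unt\"urk\"un and Snowden~\cite{GuS}.
The tensors we call strings are dual to the absence of certain functional identities in the sense of~\cite{BCM}.
Section~\ref{section_bimodules} imitates Weyl's averaging over a compact group, with a variant of Voiculescu's free difference quotient~\cite{Voiculescu} playing the role of the invariant vector fields.
Our retractions depend on choices of linear functionals, so they are not explicit.

The paper has two parts, preceded by background in Section~\ref{section_background}.
The first is module theory: Section~\ref{section_right} treats right modules and Section~\ref{section_bimodules} treats bimodules.
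The second, Section~\ref{section_cohomology}, contains the main theorem, its applications and two counterexamples.

\section{Background on operads}\label{section_background}

We fix notation and recall how comodules represent (co)homology theories; general references are~\cite{LV} and~\cite{Fresse}.
The field $k$ has characteristic~0 and $s$ denotes suspension.
All $\sym$-modules vanish in arity~0, and one has \emph{finite type} if it has finite total dimension in each arity.
An operad $\CO$ is \emph{connected} if $\CO(1)=k$.
Algebras over $\Com$ and $\As$ are non-unital, and $A_+=k\oplus A$.

\subsection{Modules and bimodules}
We write an element of $\CM(I)$ as an expression $\mu$, multilinear in the finite set of variables~$I$.
In a right module over an operad $\CR$ one may substitute elements of $\CR$ for the variables.
Thus $\mu$ may be evaluated on elements of a free algebra $\CR\circ V$, with values in $\CM\circ V$.

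The word \emph{bimodule} always means infinitesimal bimodule, as in~\cite{Griffin}, and \emph{comodule} means the dual notion.
A $\Lie$-bimodule is a right module with operations $\mu\mapsto x\cdot\mu$, for $x$ a new variable, which commute with substitutions in $\mu$ and satisfy
\begin{equation}\label{eq_action}
[x,y]\cdot\mu=x\cdot(y\cdot\mu)-y\cdot(x\cdot\mu).
\end{equation}
An $\As$-bimodule likewise has operations $x\cdot\mu$ and $\mu\cdot x$ obeying the three associative laws.
These categories are abelian, so an object $\CN$ is injective if and only if every monomorphism $\CN\to\CM$ has a retraction.

The tensor product $(\CM\otimes\CN)(I)=\bigoplus_{I=I'\amalg I''}\CM(I')\otimes\CN(I'')$ of two $\Lie$-bimodules is a bimodule for the diagonal action.
For $n=a+b\geq1$ let $\Lie^{a,b}$ be the right module $\Lie^{\otimes n}$ with the action
\[
x\cdot(p_1\otimes\ldots\otimes p_n)=\sum_{i\leq a}p_1\otimes\ldots\otimes[x,p_i]\otimes\ldots\otimes p_n.
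\]
The PBW isomorphism $U\mathfrak g\cong S\mathfrak g$ is natural and $\mathfrak g$-equivariant.
Projecting onto $\mathfrak g$ therefore gives a retraction of $\Lie$-bimodules $\epsilon:\As\to\Lie$.

\subsection{Cotangent complexes}
Let $\CP$ be a binary Koszul operad of finite type, with bar construction $B\CP$.
Let $A$ be a dg $\CP$-algebra with enveloping algebra~$U_\CP A$.
A dg $B\CP$-comodule $\CM$ defines a complex of $U_\CP A$-modules
\[
\LL^\CM A=U_\CP A\otimes(\CM\circ A),
\]
see~\cite[Section~4.3]{Griffin}.
Its differential is the internal one plus two terms, obtained by applying the twisting morphism $B\CP\to\CP$ to the coactions.
The right coaction multiplies inputs from $A$ together and the left coaction moves inputs into $U_\CP A$.
Both terms lower the arity in~$\CM$.

A quasi-isomorphism of comodules induces a homotopy equivalence of these modules.
Indeed its cone is filtered by arity, and each quotient is the tensor product of $U_\CP A$ with an acyclic complex.
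Such a quotient is contractible and projective as a dg module, so the filtration splits.
We write $\simeq$ for a zigzag of homotopy equivalences that are natural in~$A$.

Now let $\CO$ be a connected dg operad of finite type and $f:\CO\to\CP$ a morphism.
The cotangent complex of $f^\ast A$ is $U_\CO f^\ast A\otimes(B\CO\circ A)$, see~\cite{Milles} and~\cite[Section~12.3]{LV}.
Its base change to $U_\CP A$ is
\[
\LL_fA:=\LL^{B\CO}A.
\]
This is~\cite[Lemma~4.5]{Griffin}, whose proof uses only that $f$ and $Bf$ commute with the twisting morphisms.
For a right $U_\CP A$-module $N$ and a left $U_\CP A$-module $M$ we therefore have
\[
H^\CO_\ast(f^\ast A,f^\ast N)=H_\ast(N\otimes_{U_\CP A}\LL_fA),\qquad
H_\CO^\ast(f^\ast A,f^\ast M)=H^\ast\Hom_{U_\CP A}(\LL_fA,M).
\]
For $f$ the identity we get the cotangent complex $\LL_\CP A$, and $k\otimes_{U_\CP A}\LL_\CP A$ is the bar complex $B_\CP A$.
The comparison map~\eqref{eq_comparison} comes from $\LL_fA\to\LL_\CP A$.

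\subsection{Passing to the Koszul dual}\label{section_dual}
For $\CM$ of finite type let $\CM^\vee$ be the suspended linear dual, defined by $\CM^\vee\circ V=s^{-1}(\CM^\ast\circ sV)$.
This involution exchanges operads with cooperads and bimodules with comodules.
Put
\[
\CR=\CP^!=(\CP^\ac)^\vee,\qquad \widetilde\CR=(B\CP)^\vee,\qquad \widetilde\CE=(B\CO)^\vee,\qquad \CE=H_\ast(\widetilde\CE).
\]
There is a quasi-isomorphism $\widetilde\CR\to\CR$, and $f$ induces operad morphisms $\widetilde\CR\to\widetilde\CE$ and $\CR\to\CE$.
If $\CO$ is binary Koszul then $\CE=\CO^!$.
For a dg $\widetilde\CR$-bimodule $\CM$ of finite type we write $\LL[\CM]A=\LL^{\CM^\vee}A$.
Thus $\LL_fA=\LL[\widetilde\CE]A$ and $\LL_\CP A\simeq\LL[\CR]A$.

The following standard rectification lets us dispense with Koszulness of $\CO$.

\begin{lemma}\label{lemma_rectify}
Every dg $\widetilde\CR$-bimodule $\CM$ of finite type is joined to a dg $\CR$-bimodule $\rho\CM$ by a functorial zigzag of quasi-isomorphisms between $\widetilde\CR$-bimodules of finite type.
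\end{lemma}
\begin{proof}
Bimodules over $\CR$ are modules over a linear category $\mathbf I$, compare~\cite[Section~2.2]{HH}.
Its space of morphisms from $n$ to $m$ is the arity $m$ part of $\CR\circ_{(1)}\CR^{\otimes n}$, the free bimodule on a generator of arity~$n$.
This is $0$ for $m<n$ and $k\sym_n$ for $m=n$.
The same holds for the dg category $\widetilde{\mathbf I}$ attached to $\widetilde\CR$, and $\widetilde{\mathbf I}\to\mathbf I$ is a quasi-isomorphism on morphism complexes.
Form normalised two-sided bar constructions relative to the semisimple algebras $k\sym_n$:
\[
\CM\longleftarrow B(\widetilde{\mathbf I},\widetilde{\mathbf I},\CM)\longrightarrow B(\mathbf I,\widetilde{\mathbf I},\CM)=:\rho\CM.
\]
Each inner factor raises arity, so in each arity these are finite complexes of finite dimension.
The first map is the usual resolution and the second is a quasi-isomorphism by the K\"unneth formula.
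\end{proof}

\section{Right modules over the Lie operad}\label{section_right}

In this section and the next, modules are ungraded and subject to no finiteness condition unless one is stated.
Here we prove that the right modules $\Lie^{\otimes n}$ are injective.
We first construct tensors in free Lie algebras which behave like matrix units, and then use them to read off the coefficients of a retraction.

\subsection{Strings}
We write a tensor $\omega\in L^{\otimes m}$ over a Lie algebra $L$ as $a_1\otimes\ldots\otimes a_m$, with a summation understood.
For $i<j$ let $\delta_{ij}:L^{\otimes m}\to L^{\otimes(m-1)}$ put $[a_i,a_j]$ in place $i$ and delete place~$j$.
Let $\beta(\omega)=[a_1,[a_2,\ldots,[a_{m-1},a_m]\ldots]]\in L$.

\begin{definition}
The tensor $\omega$ is an \emph{$m$-string} if $\delta_{ij}\omega=0$ whenever $j\geq i+2$, and $\beta(\omega)\neq0$.
\end{definition}

The model is $E_{01}\otimes E_{12}\otimes\ldots\otimes E_{m-1,m}$ in $\mathfrak{gl}_{m+1}$.
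Commuting elements of a free Lie algebra are proportional, so there we must use sums of tensors.

Let $L_p$ be the free Lie algebra on $z_0,\ldots,z_p$ and let $T_p$ be its enveloping algebra, both graded by word length.
For $p\geq1$ let $J_p\subset L_p$ be the ideal generated by $z_p$, so that $L_p=L_{p-1}\oplus J_p$.
Words are ordered by length and then lexicographically.
Define $\nu_i$ on $J_1\otimes\ldots\otimes J_p\otimes T_p$ by
\[
\nu_i(b_1\otimes\ldots\otimes b_p\otimes w)=b_1\otimes\ldots\widehat{b_i}\ldots\otimes b_p\otimes b_iw.
\]

\begin{lemma}\label{lemma_annihilate}
For each $p\geq0$ there is a non-zero element $\eta=\sum_w\xi_w\otimes w$ of $J_1\otimes\ldots\otimes J_p\otimes T_p$, the sum being over finitely many words, such that
\begin{enumerate}
\item $\nu_i\eta=0$ for $i=1,\ldots,p$, and
\item the coefficient of the largest word occurring is a pure tensor $b_1\otimes\ldots\otimes b_p$ of homogeneous elements.
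\end{enumerate}
The elements $b_1,\ldots,b_p$ freely generate a Lie subalgebra of $L_p$.
\end{lemma}
\begin{proof}
For $p=0$ take $\eta=1$.
Suppose that $\sum_w\xi_w\otimes w$ has been constructed for $p-1$, put $q=p+1$ and consider the map
\[
\bigoplus_{d\leq n}(J_p)_d\otimes(T_p)_{n-d}\longrightarrow J_1\otimes\ldots\otimes J_{p-1}\otimes T_p,\qquad
b\otimes t\longmapsto\sum_w\xi_w\otimes bwt.
\]
Its image lies in $\sum_wk\xi_w\otimes(T_p)_{n+|w|}$, which has dimension at most $Cq^n$ with $C$ independent of~$n$.
Its source has dimension $q^n\sum_{d\leq n}q^{-d}\dim(J_p)_d$.
By Witt's formula,
\[
\dim(J_p)_d=\dim(L_p)_d-\dim(L_{p-1})_d\sim q^d/d,
\]
so the sum is unbounded in $n$.
For large $n$ the kernel therefore contains a non-zero element $\sum_tb_t\otimes t$, where $t$ runs over words and each $b_t$ is homogeneous. Put
\[
\eta=\sum_{w,t}\xi_w\otimes b_t\otimes wt.
\]
Then $\nu_p\eta=0$ by construction and $\nu_i\eta=0$ for $i<p$ by induction.
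The order on words is compatible with concatenation, so the largest word $wt$ arises only from the largest $w$ and the largest~$t$.
This gives~(2).

Suppose that $b_j$ lies in the subalgebra generated by the other $b_i$.
Setting $z_{j+1},\ldots,z_p$ to zero fixes $b_1,\ldots,b_j$ and kills the rest, so $b_j\in L_{j-1}\cap J_j=0$, a contradiction.
The $b_i$ are thus a minimal homogeneous generating set of a graded subalgebra of $L_p$.
By the Shirshov--Witt theorem such a set is a free generating set~\cite[Chapter~2]{Reutenauer}.
\end{proof}

\begin{lemma}\label{lemma_strings}
For every $m\geq1$ some free Lie algebra contains an $m$-string.
\end{lemma}
\begin{proof}
We construct by induction an $m$-string $\omega$ which is multilinear in free generators $x_1,\ldots,x_p$, for some $p$, and in which $x_p$ occurs only in the last tensor factor.
For $m=1$ take $x_1$.

Given $\omega$, take $\eta=\sum_w\xi_w\otimes w$ from Lemma~\ref{lemma_annihilate}.
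By multilinearity we may substitute $\xi_w$ for $x_1\otimes\ldots\otimes x_p$, obtaining $\omega(\xi_w)\in L_p^{\otimes m}$.
Let $G=T_p\otimes_{T_{p-1}}k$, with generator $e=1\otimes1$.
By the PBW theorem the annihilator of $e$ in $L_p$ is exactly $L_{p-1}$.

The module $G\otimes T_p$ with the diagonal action of $L_p$ is free over $T_p$, since $t\otimes g\mapsto t\cdot(g\otimes1)$ is unitriangular for the degree of $t$.
Choose a basis $Y$ of this free module and let $L'$ be the free Lie algebra on $\{z_0,\ldots,z_p\}\amalg Y$.
The part of $L'$ of degree one in $Y$ is also the free $T_p$-module on $Y$, and we identify it with $G\otimes T_p$. Define
\[
\omega'=\sum_w\omega(\xi_w)\otimes(e\otimes w)\in(L')^{\otimes(m+1)}.
\]

Write $a_1,\ldots,a_m$ for the first $m$ factors. We make two observations.
First, $a_ie=0$ for $i<m$, because these factors do not involve $x_p$ and so lie in $L_{p-1}$.
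Second, any contraction of $\omega'$ in which some $a_i$ acts on $w$ vanishes.
To see this, expand $a_i$ into associative words; each resulting term is a linear function of one of the tensors $\nu_j\eta$.

For $i+2\leq j\leq m$ we have $\delta_{ij}\omega'=0$ because $\delta_{ij}\omega=0$.
Since $[a_i,e\otimes w]=a_ie\otimes w+e\otimes a_iw$, the two observations give $\delta_{i,m+1}\omega'=0$ for $i<m$. They also give
\[
\beta(\omega')=\sum_wa_1\cdots a_me\otimes w=\sum_w\beta(\omega)(\xi_w)\,e\otimes w,
\]
where the second equality holds because $a_1\cdots a_m$ is the only word in the expansion of the iterated bracket that ends in $a_m$.
The coefficient of the largest word is $\beta(\omega)(b_1,\ldots,b_p)\,e$.
Now $\beta(\omega)(b_1,\ldots,b_p)$ is non-zero, as the $b_i$ are free, and it lies in $J_p$, so it does not kill $e$.
Hence $\omega'$ is a string.

Finally the maps $\delta_{ij}$ and $\beta$ preserve multidegree in the generators of $L'$ and commute with linearisation.
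Choose a multihomogeneous component of $\omega'$ on which $\beta$ is non-zero and linearise it completely.
In characteristic~0 the result is again a string.
It involves one generator from $Y$, which occurs only in the last factor.
\end{proof}

\subsection{Retractions from strings}
Choose a linear functional $\Lim$ on the space of sequences in $k$ modulo eventually zero sequences, with value $1$ on the constant sequence~$1$.
For a function $\Phi$ of integers $0<c_1<\ldots<c_n$ define
\[
\Lim\Phi=\Lim_{c_1}\ \ldots\ \Lim_{c_n}\ \Phi(c_1,\ldots,c_n),
\]
the innermost limit being taken first.
If $\Phi$ does not depend on $c_i$, then this variable may be omitted without changing $\Lim\Phi$.

\begin{proposition}\label{prop_right}
The right $\Lie$-module $\Lie^{\otimes n}$ is injective for every $n\geq1$.
\end{proposition}
\begin{proof}
We begin with a monomorphism $\iota:\Lie\to\CM$.
For each $m$ choose an $m$-string $\omega_m$ in a free Lie algebra $\Lie\circ V_m$.
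The map $\Lie\circ V_m\to\CM\circ V_m$ is injective, so there is a functional $\ell_m$ on $\CM\circ V_m$ with $\ell_m(\iota\beta(\omega_m))=1$.

Write $\omega_m=a_1\otimes\ldots\otimes a_m$, and put $a_{cd}=[a_{c+1},[\ldots,a_d]]$ for $0\leq c<d\leq m$.
Consider tensors of Lie monomials in which every $a_i$ occurs exactly once.
Those containing a bracket $[a_i,a_j]$ with $|i-j|\geq2$ vanish on the string.
So within such an expression we may use the consequences
\begin{equation}\label{eq_units}
[a_{cd},a_{c'd'}]=0\quad\text{for }d<c',\qquad\qquad[a_{cd},a_{de}]=a_{ce}.
\end{equation}
The second follows from the first and the Jacobi identity, by induction on $d-c$.

Let $\mu\in\CM(I)$ and let $w=x_1\cdots x_n$ be an ordering of~$I$.
For $0=c_0<c_1<\ldots<c_n$ take $m=c_n$, substitute $a_{c_{i-1}c_i}$ for $x_i$ and set
\[
\Phi_w(\mu;c_1,\ldots,c_n)=\ell_m\bigl(\mu(a_{c_0c_1},\ldots,a_{c_{n-1}c_n})\bigr),\qquad
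r(\mu)=\sum_w\bigl(\Lim\Phi_w(\mu)\bigr)\,w\in\As(I).
\]
This defines a map of $\sym$-modules $r:\CM\to\As$.

Let $\mu'$ be obtained from $\mu$ by substituting $[x,y]$ for a variable $z$.
By~\eqref{eq_units} the function $\Phi_{w'}(\mu')$ is zero unless $x$ and $y$ are adjacent in $w'$.
For $w'=uxyv$ it equals $\Phi_{uzv}(\mu)$, with the cut $c_i$ between $x$ and $y$ omitted; note that this cut is not the last one, so $m$ is unchanged.
For $w'=uyxv$ it is the negative of this.
Hence $r(\mu')$ is obtained from $r(\mu)$ by substituting $xy-yx$ for $z$, and $r$ is a map of right $\Lie$-modules.
In arity one $r\iota(x)=x$, by the choice of $\ell_m$.
So $\epsilon r$ is a retraction of $\iota$, and $\Lie$ is injective.

For the tensor powers let $(\partial\CN)(I)=\CN(I\amalg\{y\})$, for $I$ non-empty.
Substitution for $y$ gives $\Hom(\CM,\partial\CN)\cong\Hom(\CM\otimes\Lie,\CN)$.
Since $-\otimes\Lie$ is exact, $\partial$ preserves injective right modules.
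The map $x_1\cdots x_j\mapsto[x_1,[\ldots,[x_j,y]]]$ is an isomorphism $\As\cong\partial\Lie$, so $\partial^{n-1}\As$ is injective.
The words $w_1y_1w_2\cdots y_{n-1}w_n$ with every $w_i$ non-empty span a summand of it isomorphic to $\As^{\otimes n}$, the remaining words spanning a complement.
Finally $\epsilon^{\otimes n}$ exhibits $\Lie^{\otimes n}$ as a summand of $\As^{\otimes n}$.
\end{proof}

\section{Injective bimodules}\label{section_bimodules}

We now average a retraction of right modules to make it commute with the left action.
We then identify the bimodules to which this applies, and finish with the associative operad.

\subsection{An averaging operator}
For a right $\Lie$-module $\CM$ put
\[
\widehat\CM(I)=\prod_{p\geq0}\CM(I\amalg\{1,\ldots,p\})_{\sym_p}.
\]
Its elements are multilinear in $I$ and are power series in one further variable~$z$.
For a new variable $x$ let $D_x:\widehat\CM(I)\to\widehat\CM(I\amalg\{x\})$ be the sum of all ways of replacing one occurrence of $z$ by the Lie series
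\[
\frac{\ad z}{1-e^{-\ad z}}(x).
\]
It commutes with every map of right $\Lie$-modules.
On associative series it is a derivation, and by the formula for the derivative of the exponential map the element $\gamma=e^z$ satisfies
\begin{equation}\label{eq_Dgamma}
D_x\gamma=\gamma x,\qquad D_x\gamma^{-1}=-x\gamma^{-1}.
\end{equation}
We think of $D_x$ as a left invariant vector field and look for an invariant integral.

Put $t=\gamma-1$.
Any linear functional $\tau$ on $k[[t]]$, continuous or not, defines a map
$\tau_{t_0}:k[[t_0,\ldots,t_n]]\to k[[t_1,\ldots,t_n]]$ by acting on the coefficient of each monomial in $t_1,\ldots,t_n$.

\begin{lemma}\label{lemma_tau}
There is a linear functional $\tau$ on $k[[t]]$ with $\tau(1)=1$ such that for all $h\in k[[t]]$,
\[
\tau_{t_1}\tau_{t_0}\Bigl((1+t_0)\,\frac{h(t_0)-h(t_1)}{t_0-t_1}\Bigr)=0.
\]
\end{lemma}
\begin{proof}
Let $Sh=(h-h(0))/t$, so that the difference quotient is $\sum_{j\geq0}(S^{j+1}h)(t_0)\,t_1^j$.
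Let $W\subset k[[t]]$ be the span of the $\gamma^{-j}$ for $j\geq1$. We have
\[
S\gamma^{-j}=-(\gamma^{-1}+\ldots+\gamma^{-j}),
\]
so $S+1$ is surjective and locally nilpotent on $W$.
Thus $W$ is a divisible, hence injective, $k[S]$-module, and there is a $k[S]$-linear projection $\pi:k[[t]]\to W$.

Let $\res:W\to k$ be the coefficient of $\gamma^{-1}$.
The last display shows that $\res(Su)=-u(0)$ for $u\in W$.
Define $\tau(h)=\res\pi(\gamma^{-1}h)$. Then $\tau(1)=1$ and $\tau(W)=0$.
Applying $\tau_{t_0}$ to the expression in the statement gives
\[
\sum_{j\geq0}\res(S^{j+1}\pi h)\,t_1^j=-\sum_{j\geq0}(S^j\pi h)(0)\,t_1^j=-(\pi h)(t_1).
\]
This lies in $W$ and so is killed by $\tau_{t_1}$.
\end{proof}

\begin{lemma}\label{lemma_average}
For $\CN=\Lie^{a,b}$ there is a morphism of bimodules $\EE:\widehat\CN\to\CN$ which is the identity on $\CN$ and satisfies $\EE D_x=0$.
\end{lemma}
\begin{proof}
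We first treat $\As$.
Encode the monomial $t^{p_0}x_1t^{p_1}\cdots x_nt^{p_n}$ as $t_0^{p_0}\cdots t_n^{p_n}\cdot w$, where $w=x_1\cdots x_n$.
An element of $\widehat\As(I)$ is then a sum $\sum_wH_w\cdot w$ over the orderings of $I$, with $H_w\in k[[t_0,\ldots,t_n]]$. Define
\[
\EE_0(H\cdot w)=(\tau_{t_n}\cdots\tau_{t_0}H)\,w.
\]
Replacing a letter by a product of two letters, or multiplying on either side by a new letter, inserts a variable $t_i$ on which $H$ does not depend.
Since $\tau(1)=1$, the map $\EE_0$ commutes with these operations and is the identity on $\As$.

The element $D_x(H\cdot w)$ has one term for each $i=0,\ldots,n$.
By~\eqref{eq_Dgamma}, in the $i$th term $x$ is inserted after the first $i$ letters of $w$, and the operator $h\mapsto(1+t_i)(h(t_i)-h(t_{i+1}))/(t_i-t_{i+1})$ is applied to the variable $t_i$ of $H$, the later variables being renumbered.
Each coefficient in the output of this operator is a finite linear combination of coefficients of its input, so it commutes with $\tau_{t_0},\ldots,\tau_{t_{i-1}}$.
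Then $\tau_{t_{i+1}}\tau_{t_i}$ kills the term, by Lemma~\ref{lemma_tau} applied to the coefficient of each monomial in the later variables.
Hence $\EE_0D_x=0$.

Now let $n=a+b$. Embed $\widehat\CN(I)$ in $\widehat\As(I\amalg\{y_1,\ldots,y_{n-1}\})$ by
\[
p_1\otimes\ldots\otimes p_n\longmapsto p_1y_1p_2\cdots y_{n-1}p_n.
\]
This commutes with $D_x$.
Apply $\EE_0$, which preserves the order of the letters, and then send $w_1y_1\cdots y_{n-1}w_n$ to $\epsilon(w_1)\otimes\ldots\otimes\epsilon(w_n)$, with $\epsilon(1)=0$.
Call the composite~$\EE$.
The left action of $x$ is a signed sum of the replacements $y_i\mapsto y_ix$ and $y_i\mapsto xy_i$ and of multiplications by $x$ at the ends, so $\EE_0$ commutes with it, as it does with the right action.
Since $\epsilon$ is a retraction of bimodules, $\EE$ has the required properties.
\end{proof}

\begin{theorem}\label{thm_lie}
Each $\Lie^{a,b}$ is an injective $\Lie$-bimodule. In particular so is $\Lie=\Lie^{1,0}$.
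\end{theorem}
\begin{proof}
Let $\CN=\Lie^{a,b}$ and let $\iota:\CN\to\CM$ be a monomorphism of bimodules.
Proposition~\ref{prop_right} provides a retraction $r$ of right modules, which extends to $\widehat\CM\to\widehat\CN$.
Associative words act on a bimodule by iterating the left action, so we may define a map of right modules
\[
F:\CM\to\widehat\CN,\qquad F(\mu)=\gamma^{-1}\cdot r(\gamma\cdot\mu).
\]
Since $\iota$ respects the left action, $F\iota$ is the inclusion $\CN\subset\widehat\CN$.
By~\eqref{eq_action} the operator $D_x$ obeys the Leibniz rule for the action of series in $z$.
It also commutes with $r$, so~\eqref{eq_Dgamma} gives
\[
D_xF(\mu)=-x\cdot F(\mu)+F(x\cdot\mu).
\]
Applying $\EE$ we find $\EE F(x\cdot\mu)=x\cdot\EE F(\mu)$. Thus $\EE F$ is a retraction of bimodules.
\end{proof}

\subsection{Pure bimodules}
\begin{definition}
A $\Lie$-bimodule is \emph{pure} if as a right module it is $\CX\circ\Lie$, with $\CX$ finite dimensional and concentrated in one arity.
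A \emph{pure filtration} is an increasing filtration by sub-bimodules $(F_i\CM)_{i\in\mathbb Z}$ with pure quotients, which in each arity runs from $0$ to $\CM$ in finitely many steps.
For graded bimodules these notions are applied in each degree.
\end{definition}

The definition places no restriction on the left action, but there is little choice for it.

\begin{lemma}\label{lemma_pure}
A pure bimodule generated in arity $n$ is isomorphic to
$\bigoplus_{a+b=n}X_{a,b}\otimes_{\sym_a\times\sym_b}\Lie^{a,b}$
for some finite dimensional representations $X_{a,b}$. It is therefore injective.
\end{lemma}
\begin{proof}
The value of $\CX\circ\Lie$ on a set is a direct sum indexed by the partitions of that set into $n$ blocks.
So for $\xi\in\CX(\{x_1,\ldots,x_n\})$ we can write uniquely
\[
z\cdot\xi=\sum_i(e_i\xi)(x_1,\ldots,[z,x_i],\ldots,x_n)+\theta_z(\xi).
\]
Here $e_i$ is an endomorphism of $\CX(n)$ attached to the $i$th input.
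In each term of $\theta_z(\xi)$, one input is $z$ alone and another is a bracket $[x_i,x_j]$.
We compare components in the relation $[y,z]\cdot\xi=y\cdot(z\cdot\xi)-z\cdot(y\cdot\xi)$.

First take the partitions in which the $x_i$ lie in distinct blocks; to these $\theta$ does not contribute.
The blocks $\{y,x_i\},\{z,x_j\}$ give $e_ie_j=e_je_i$.
The block $\{y,z,x_i\}$ gives $e_i^2=e_i$, by the Jacobi identity.

Next take the partitions having $\{y,z\}$ as a block.
The left side contributes $\theta_z(\xi)$ with $[y,z]$ substituted for $z$.
In $y\cdot(z\cdot\xi)$ this block arises only when $y$ is bracketed onto the input $z$ of $\theta_z(\xi)$, and the term $-z\cdot(y\cdot\xi)$ contributes the same amount.
Hence $(1-2e)\theta_z(\xi)=0$, where $e$ is the idempotent attached to the input $z$.
As $(1-2e)^2=1$, we have $\theta=0$.

The joint eigenspaces of the $e_i$ are indexed by the subsets of $\{1,\ldots,n\}$ and are permuted by $\sym_n$.
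Let $X_{a,b}$ be the one on which $e_i=1$ for $i\leq a$ and $e_i=0$ for $i>a$. This gives the decomposition.
Each term is a summand of a finite sum of copies of $\Lie^{a,b}$, so Theorem~\ref{thm_lie} applies.
\end{proof}

\begin{corollary}\label{cor_split}
Every pure filtration splits, and a bimodule with a pure filtration is injective.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma_pure} the projection $F_i\CM\to F_i\CM/F_{i-1}\CM$ extends to $\CM$.
The extensions define a filtered map $\CM\to\prod_iF_i\CM/F_{i-1}\CM$ which is the identity on associated graded modules.
The filtration is finite in each arity, so this map is an isomorphism and the product is also a direct sum.
A product of injectives is injective.
\end{proof}

\subsection{The associative operad}
Here strings can be written down directly, and no averaging is needed.

\begin{theorem}\label{thm_as}
The operad $\As$ is an injective $\As$-bimodule.
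\end{theorem}
\begin{proof}
Let $T=\As\circ V$ be free on $z,x_1,\ldots,x_m$.
For $1\leq i<m$ let $u_i$ act on $T^{\otimes m}$ by right multiplication by $z$ in factor $i$, and let $v_i$ act by left multiplication by $z$ in factor $i+1$.
These operators commute. Put
\[
a_1\otimes\ldots\otimes a_m=\prod_{i\neq j}(u_i-v_j)\,(x_1\otimes\ldots\otimes x_m).
\]
Multiplying factor $i$ by a different factor $j+1$, in that order, kills the image of $u_i-v_j$.
So the contraction $a_ia_{j+1}$ vanishes for $1\leq i,j<m$ unless $j=i$.
In the full product $a_1\cdots a_m$ both $u_i$ and $v_i$ become the insertion of $z$ between $x_i$ and $x_{i+1}$.
This product is non-zero because $\prod_{i\neq j}(u_i-u_j)$ is a non-zero polynomial.

Given a monomorphism $\iota:\As\to\CM$, choose a functional $\ell_m$ on the $T$-bimodule $\CM\circ V$ with $\ell_m(\iota(a_1\cdots a_m))=1$.
Put $a_{cd}=a_{c+1}\cdots a_d$.
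For $\mu\in\CM(I)$, an ordering $w$ of $I$ and integers $0<c_0<\ldots<c_n<m$, substitute in the order $w$ to define
\[
\Phi_w(\mu;c_0,\ldots,c_n,m)=\ell_m\bigl(a_{0c_0}\cdot\mu(a_{c_0c_1},\ldots,a_{c_{n-1}c_n})\cdot a_{c_nm}\bigr),
\]
and let $r(\mu)=\sum_w(\Lim\Phi_w(\mu))\,w$.

If a product $xy$ is substituted for a variable of $\mu$, then $\Phi_{w'}$ vanishes unless $y$ immediately follows $x$ in $w'$.
For $x\cdot\mu$ it vanishes unless $x$ is first, and for $\mu\cdot x$ unless $x$ is last.
In each surviving case $\Phi_{w'}$ is the corresponding function for $\mu$ with one cut $c_i$ omitted.
So $r$ is a morphism of bimodules. It satisfies $r\iota(x)=x$ and is therefore a retraction.
\end{proof}

\section{Decompositions of (co)homology theories}\label{section_cohomology}

We return to the setting of Section~\ref{section_dual}, where $\CE$ is the Koszul dual $\CO^!$ if $\CO$ is binary Koszul.
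The decompositions are stated for the complex $\LL_fA$.
Each gives a natural direct sum decomposition of homology, and a natural product decomposition of cohomology, with coefficients in any $U_\CP A$-module.

\subsection{The main theorem}
\begin{theorem}\label{thm_main}
Let $\CO$ be a connected dg operad of finite type, let $\CP$ be $\Com$ or $\As$, and let $f:\CO\to\CP$ be a morphism.
\begin{enumerate}
\item[(I)] The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\CP^!\to\CE$ is injective.
\item[(b)] The map $H^\CO_\ast(f^\ast V,k)\to H^\CP_\ast(V,k)$ is onto for every vector space $V$ with zero product.
\item[(c)] There is a dg $\CP^!$-bimodule $\CK$ of finite type such that, naturally in the dg $\CP$-algebra $A$,
\[
\LL_fA\simeq\LL_\CP A\oplus\LL[\CK]A,
\]
and the comparison map is an equivalence on the first summand.
\end{enumerate}
\item[(II)] Suppose that $\CP=\Com$ and that $\CE$ has a pure filtration.
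Then the filtration splits, $\CE\cong\bigoplus X_{a,b}\otimes_{\sym_a\times\sym_b}\Lie^{a,b}$ for finite dimensional graded representations $X_{a,b}$, and naturally in $A$,
\begin{equation}\label{eq_hodge}
s\LL_fA\simeq\bigoplus_{a+b\geq1}X_{a,b}^\ast\otimes_{\sym_a\times\sym_b}
\Bigl((s\LL_\Com A)^{\otimes_{A_+}a}\otimes_k(sB_\Com A)^{\otimes b}\Bigr).
\end{equation}
\item[(III)] Suppose that $\CP=\Com$ and that $\CO$ is binary Koszul and concentrated in degree~$0$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The bimodule $\CO^!$ has a pure filtration.
\item[(b)] There is a natural decomposition of the form~\eqref{eq_hodge}, with the $X_{a,b}$ in degree~$0$.
\item[(c)] For $A=\Com\circ V$, with $V$ any finite dimensional vector space, each $H^\CO_n(f^\ast A,f^\ast A_+)$ is a free $A_+$-module generated in weight $n+1$ with respect to~$V$.
\end{enumerate}
\end{enumerate}
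\end{theorem}

\begin{proof}
(I) For an algebra $V$ with zero product and coefficients in $k$, the twisting terms of the differential vanish.
The map in (b) is then $\CE^\vee\circ V\to\CP^\ac\circ V$, so (a) and (b) are equivalent.
Clearly (c) implies (b).

Assume (a), and let $u:\rho\widetilde\CR\to\rho\widetilde\CE$ be the map of dg $\CR$-bimodules given by Lemma~\ref{lemma_rectify}.
On homology it gives monomorphisms
\[
\CR\longrightarrow\CE_0\longrightarrow(\rho\widetilde\CE)_0/d(\rho\widetilde\CE)_1.
\]
By Theorem~\ref{thm_lie} or Theorem~\ref{thm_as} the composite has a retraction.
This defines a chain map $r:\rho\widetilde\CE\to\CR$ for which $ru$ is a quasi-isomorphism.
Let $\CK$ be the cone of $u$.
By the long exact sequence, $r$ and the inclusion into the cone give a quasi-isomorphism $\rho\widetilde\CE\to\CR\oplus\CK$.
Applying $\LL[-]A$ proves (c), as the comparison map corresponds to $u$.

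(II) The statements about $\CE$ are Lemma~\ref{lemma_pure} and Corollary~\ref{cor_split}.
Each $\CE_j$ is injective, so its inclusion in $(\rho\widetilde\CE)_j/d(\rho\widetilde\CE)_{j+1}$ has a retraction.
Together these retractions form a quasi-isomorphism $\rho\widetilde\CE\to\CE$, whence $\LL_fA\simeq\LL[\CE]A$.

The underlying module of $s\LL[\CM]A$ is $A_+\otimes(\CM^\ast\circ sA)$.
On a tensor product of bimodules both twisting terms of the differential obey the Leibniz rule, so there is a symmetric isomorphism
\[
s\LL[\CM\otimes\CN]A\cong s\LL[\CM]A\otimes_{A_+}s\LL[\CN]A.
\]
We have $\LL[\Lie^{1,0}]A\simeq\LL_\Com A$.
The left action on $\Lie^{0,1}$ is zero, so $\LL[\Lie^{0,1}]A\simeq A_+\otimes B_\Com A$.
Since $\Lie^{a,b}=(\Lie^{1,0})^{\otimes a}\otimes(\Lie^{0,1})^{\otimes b}$, this gives~\eqref{eq_hodge}.

(III) Part (II) shows that (a) implies (b).
For $A=\Com\circ V$ the complexes $\LL_\Com A$ and $B_\Com A$ are homotopy equivalent to $A_+\otimes V$ and $V$.
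The term of~\eqref{eq_hodge} indexed by $(a,b)$ then contributes to the homology of $\LL_fA$ a free module in degree $a+b-1$, generated in weight $a+b$.
Weights are preserved by naturality, so (b) implies (c).

Assume (c). We use the model $A_+\otimes(\CO^\ac\circ A)$ of $\LL_fA$, in which $\CO^\ac(n+1)$ contributes degree~$n$.
It is a bounded below complex of free modules with free homology, so it is homotopy equivalent to its homology.
Hence the map
\begin{equation}\label{eq_onto}
H_n^\CO(f^\ast A,f^\ast A_+)\longrightarrow H_n^\CO(f^\ast A,k)=H_n(\CO^\ac\circ_\kappa\Com)\circ V
\end{equation}
is onto and its target lies in weight $n+1$. Here $\circ_\kappa$ is the twisted composite product.

Up to suspension and regrading, the dual of $\CO^\ac\circ_\kappa\Com$ is the Koszul complex $\CO^!\circ_\kappa\Lie^\ac$.
This computes the derived functors $\Tor_j^\Lie(\CO^!,\CI)$ of right module indecomposables, where $\CI$ is the unit $\sym$-module.
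Degree $n$ and weight $n+1+j$ correspond to $\Tor_j$, so $\Tor_1$ vanishes.
Lift the indecomposables to a sub-$\sym$-module $\CX\subset\CO^!$.
The surjection $\CX\circ\Lie\to\CO^!$ then has a kernel with no indecomposables, so it is an isomorphism.

In degree $n$ and weight $n+1$, both complexes in~\eqref{eq_onto} reduce to $\CO^\ac(n+1)\circ V$ and contain no boundaries.
The cycles for the target are the elements killed by the right coaction of $\Com^\ac(2)$.
The cycles for the source are those killed by both coactions.
As~\eqref{eq_onto} is onto for all $V$, the kernel of the right coaction lies in the kernel of the left coaction.
Dually, $x\cdot\CO^!(n)$ lies in the right submodule generated by $\CO^!(n)$.
Hence the right submodules $\bigoplus_{p\leq n}\CX(p)\circ\Lie$ are sub-bimodules, and they form a pure filtration.
\end{proof}

\begin{example}
For $\As\to\Com$ the PBW filtration is pure, with $X_{a,0}=k$ and $X_{a,b}=0$ for $b>0$.
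Then~\eqref{eq_hodge} is Quillen's decomposition.
\end{example}

\begin{example}
Let $\CQ$ be any connected operad of finite type with a morphism from $\CP^!$.
The cobar construction $\CO=\Omega(\CQ^\vee)$ maps to $\CP$ and has $\CE\cong\CQ$.
Condition (I)(a) holds whenever there is one $\CQ$-algebra whose underlying Lie or associative algebra satisfies no non-trivial polynomial identity.
No information about the other operations of $\CQ$ is needed.
\end{example}

\subsection{Applications}
The first application removes the op-semi-filtered hypothesis from \cite[Theorem~5.15(II)]{Griffin} for commutative algebras.

\begin{corollary}
Let $\CO$ have a filtered distributive law $(\Com,\CQ,s,d)$, with $\CQ$ a binary Koszul operad of finite type.
Then for every commutative dg algebra $A$ and every $A$-module $N$,
\[
H^\CO_\ast(f^\ast A,f^\ast N)\cong\bigoplus_{n\geq1}H_\ast\bigl(N\otimes_{A_+}\LL^{\CQ^\ac(n)\circ\Com^\ac}A\bigr),
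\]
and the cohomology is the corresponding product.
The spectral sequences of \cite[Theorem~5.15(I)]{Griffin} degenerate at their first pages.
\end{corollary}
\begin{proof}
By~\cite{DG} the operad $\CO$ is Koszul and $\CO^!$ has a filtered distributive law between $\CQ^!$ and $\Lie$.
By~\cite[Corollary~5.8]{Griffin} it is filtered as a $\Lie$-bimodule, with quotients the free right modules $\CQ^!(n)\circ\Lie$.
This is the filtration that defines the spectral sequences. It is pure, so Theorem~\ref{thm_main}(II) applies.
\end{proof}

The second concerns enveloping algebras, and needs no PBW property.

\begin{corollary}
Let $\CR$ be $\Lie$ or $\As$ and let $\CR\to\CQ$ be an injective morphism of operads.
Then it has a bimodule retraction, and every $\CR$-algebra $\mathfrak g$ is naturally a direct summand, as a $\mathfrak g$-module, of its enveloping $\CQ$-algebra $\CQ\circ_\CR\mathfrak g$.
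\end{corollary}
\begin{proof}
The retraction exists by Theorem~\ref{thm_lie} or~\ref{thm_as}. Apply $-\circ_\CR\mathfrak g$ to it.
\end{proof}

\begin{remark}
For a morphism $\CR\to\CQ$ of binary Koszul operads of finite type, such a retraction is the hypothesis of \cite[Theorem~0.25]{CPRW}.
Its conclusions are that dg $\CR^!$-algebras which are quasi-isomorphic as $\CQ^!$-algebras are quasi-isomorphic, and that the derived enveloping $\CQ$-algebra of a dg $\CR$-algebra determines its homotopy completion.
The proof there is written out for $\Lie\to\As$, with the general case left as an adaptation.
For $\CR=\Lie$ or $\As$ the corollary reduces the hypothesis to injectivity of $\CR\to\CQ$.
\end{remark}

\subsection{Two counterexamples}
Part (I) of Theorem~\ref{thm_main} does not extend to Lie algebras, and in part (II) it is not enough for $\CE$ to be free as a right module.

\begin{example}\label{ex_leib}
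Let $f:\Leib\to\Lie$ regard a Lie algebra as a Leibniz algebra.
For abelian $V$ the comparison maps are the surjections $V^{\otimes n}\to\Lambda^nV$, so (I)(b) holds.
Let $K$ be the Killing form of $\mathfrak{sl}_2$.
The cocycle $K([x,y],z)$ is non-zero in Chevalley--Eilenberg cohomology, yet up to sign it is the Leibniz coboundary of $K$:
\[
K([x,y],z)-K([x,z],y)-K(x,[y,z])=K([x,y],z).
\]
This is a case of the known vanishing of Leibniz homology for semisimple Lie algebras~\cite{PirLeib}.
So (I)(c) fails.
The proof of (I) used only the self-injectivity of $\CP^!$, so $\Com$ is not an injective bimodule over itself.
\end{example}

\begin{example}
Let $f:\Perm\to\Com$, where $\Perm$ describes associative algebras satisfying $xyz=xzy$.
Its Koszul dual, the pre-Lie operad, contains $\Lie$ and is free over it as a right module~\cite{DT}. In particular (I) applies.

Take $A=\Com\circ V$ with $\dim V=2$, and recall that $H^1_\Perm$ classifies square-zero extensions.
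In an extension of $A$ by the module $A_+$, every commutator is annihilated by $A$ and so vanishes.
The extension is therefore commutative, and it splits because $A$ is free.
On the other hand a non-zero alternating form on $V=A/A^2$ defines a non-commutative extension of $A$ by $k$.
Hence
\[
H^1_\Perm(f^\ast A,f^\ast A_+)=0\qquad\text{and}\qquad H^1_\Perm(f^\ast A,k)\neq0.
\]
So $\LL_fA$ is not equivalent to a free module with zero differential, and there is no decomposition of the form~\eqref{eq_hodge}.
\end{example}

\end{document}
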